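\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hsm}{\mathcal{H}_{\mathrm{sm}}}
\newcommand{\VC}{\mathrm{VC}}
\DeclareMathOperator{\Hilb}{Hilb}
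\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Singularities of the Hilbert schemes of few points on a threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert schemes of points, rational singularities, canonical bundle, compressed algebras}

\begin{abstract}
We use the self-duality of a Koszul complex and the scaling action to prove that the Hilbert scheme of $d$ points on a smooth threefold does not have rational singularities for $d\geq 32$, is not log canonical for $d\geq 33$, and is not normal for $d\geq 76$. These failures were known for $d\geq 78$, where the scheme is reducible. We also show that Iarrobino's locus of very compressed algebras of degree $96$ is not an irreducible component. All calculations are done by hand.
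\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Sets of $d$ distinct points on a smooth variety $X$ form a smooth space. The Hilbert scheme $\Hilb^d_{X/\kk}$ enlarges this space by allowing all finite subschemes of degree $d$, and one would like to know how much of the good behaviour survives. For curves and surfaces all of it does, by a theorem of Fogarty \cite{Fog68}. When $\dim X\geq 4$ the Hilbert scheme is reducible from $d=8$ on \cite{CEVV09}. This paper concerns the remaining case, where $X$ is a threefold over an algebraically closed field $\kk$ of characteristic zero.

In higher dimensions pathologies are known to appear with few points. After Jelisiejew \cite{Jel20} found the first nilpotents, Szachniewicz \cite{Sza21} showed that $13$ points on $\Af^6$ are enough, and Jelisiejew \cite{Jel24b} did the same for $21$ points on $\Af^4$. Ga{\l}\k{a}zka and Micha{\l}ek \cite{GM26} recently proved that the smoothable component is not Gorenstein for $10$ points on $\Af^9$. For threefolds much less is known. Hu \cite{Hu25} proved that $\Hilb^d_{X/\kk}$ is normal and Gorenstein for $d\leq 7$ and has rational singularities for $d\leq 6$. His interest in rationality comes from the McKay correspondence and from a conjecture on tautological sheaves. The scheme is irreducible for $d\leq 11$ \cite{DJNT17} and reducible, hence not normal, for $d\geq 78$ \cite{Iar84}. To our knowledge, no failure of normality or of rationality has been found below Iarrobino's bound of 1984.

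We show that both properties fail earlier, and that rationality fails at an explicit point of less than half that degree.

\begin{example}[Corollary \ref{cor:points}]\label{ex:first}
Let $I=(\alpha_1^4,\alpha_2^4,\alpha_3^4)+(\alpha_1,\alpha_2,\alpha_3)^5\subseteq\kk[\alpha_1,\alpha_2,\alpha_3]$. Then $[I]\in\Hilb^{32}_{\Af^3/\kk}$ is not a rational singularity.
\end{example}

As usual, rational and log canonical singularities are normal by definition. The following is our main result.

\begin{theorem}[Corollary \ref{cor:main}]\label{thm:intro_main}
Let $X$ be a smooth quasi-projective threefold. Then $\Hilb^d_{X/\kk}$
\begin{enumerate}
\item does not have rational singularities for $d\geq 32$,
\item is not log canonical for $d\geq 33$,
\item is not normal for $d\geq 76$.
\end{enumerate}
\end{theorem}

The proof does not require knowing whether the Hilbert scheme is irreducible or reduced in this range. Write $\cH=\Hilb^d_{\Af^3/\kk}$ and $\mm=(\alpha_1,\alpha_2,\alpha_3)$. The ideal from Example \ref{ex:first} belongs to the following class.

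\begin{definition}\label{def:intro}
An ideal $I$ is \emph{very compressed} if $\mm^{s+1}\subseteq I\subseteq\mm^s$ for some $s$. The \emph{canonical weight} of $d$ is
\[ a(d):=3d-3-D(d), \]
where $D(d)$ is the smallest possible sum of degrees of $d$ distinct monomials in three variables.
\end{definition}

\begin{theorem}[Theorem \ref{thm:weight} and Corollary \ref{cor:points}]\label{thm:intro_weight}
Let $I$ be a smoothable very compressed ideal of colength $d\geq 2$. If $\cH$ has a rational singularity at $[I]$, then $a(d)>0$. If $\cH$ is log canonical at $[I]$, then $a(d)\geq 0$.
\end{theorem}

We have $a(32)=0$ and $a(d)<0$ for $d>32$. The argument has three steps.
\begin{enumerate}
\item In dimension three the complex computing $\Ext^\bullet(\cO_Z,\cO_Z)$ is self-dual and has trivial determinant. This determines the canonical bundle of $\cH$ at every smooth point of the smoothable component, although we have no classification of such points.
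\item Consequently, if $\cH$ is normal at $[I]$, then its canonical sheaf is generated there by an explicit form: the volume form of $(\Af^3)^d$ divided by a Vandermonde determinant of degree $D(d)$.
\item After we fix the barycenter, a neighbourhood of $[I]$ becomes a cone, and the form has weight $a(d)$. A form of non-positive weight acquires a pole on a resolution.
\end{enumerate}

The tools have a history. The self-duality underlies the symmetric obstruction theory of Behrend and Fantechi \cite{BF08}, and its determinant is familiar from Donaldson--Thomas theory \cite{NO16}. Step (3) is a relative version of the easy half of the criterion of Flenner \cite{Fle81} and Watanabe \cite{Wat83}. Fixing the barycenter and studying the resulting cone is the setting of \cite{Sza21}, where the fibres of this cone are called negative spikes. The closest earlier results known to us are due to Scala \cite{Sca15}, who found non-log-canonical points on isospectral Hilbert schemes of surfaces, and to Ga{\l}\k{a}zka and Micha{\l}ek \cite{GM26}, whose proof also uses torus weights of a canonical generator.

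Part (3) of Theorem \ref{thm:intro_main} has a different proof. We bound tangent spaces from below in terms of Hilbert functions, and apply the bound to a family of the kind introduced in \cite{Iar84} and studied further in \cite{GGGL25}.

Our last result concerns the locus $\VC^d\subseteq\cH$ of all translates of very compressed ideals. Iarrobino's first proof of reducibility \cite{Iar72} rests on the fact that this locus can be too large to be smoothable, which first happens for $d=96$. Jelisiejew \cite[\S2.3]{Jel24a} asks whether $\VC^{96}$ is a component, noting that it would then be generically non-reduced. He also asks whether a very compressed locus is always either smoothable or a component. Both answers are negative.

\begin{theorem}[Corollary \ref{cor:neither}]\label{thm:intro_vc}
The locus $\VC^{96}$ is not an irreducible component of $\Hilb^{96}_{\Af^3/\kk}$. The integers $d$ for which $\VC^d$ is neither a component nor contained in the smoothable component have lower density at least $1/2$.
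\end{theorem}

These results stop short of the questions that motivated them. We do not decide whether $\cH$ is reduced, we do not determine the least number of points giving a non-reduced Hilbert scheme, and we do not prove that the bounds $32$, $33$ and $76$ are optimal.

\subsection{Organization}
Section \ref{sec:prelims} describes charts around very compressed ideals, the Koszul complex, and a criterion for graded singularities. In Section \ref{sec:main} we first compute the canonical bundle and deduce Theorem \ref{thm:intro_weight}. We then construct a singular locus of dimension at least $3d-1$, which completes the proof of Theorem \ref{thm:intro_main}. Finally we write down the deformations that prove Theorem \ref{thm:intro_vc}.

\section{Preliminaries}\label{sec:prelims}

The field $\kk$ is algebraically closed of characteristic zero, and $d\geq 2$. We use the following notation.
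\begin{itemize}
\item $S=\kk[\alpha_1,\alpha_2,\alpha_3]$ with the standard grading, and $\mm=(\alpha_1,\alpha_2,\alpha_3)$.
\item $N_j=\dim S_j=\binom{j+2}{2}$, so that $\dim S_{<s}=\binom{s+2}{3}$.
\item The integers $s\geq 1$ and $m$ are determined by $d=\binom{s+2}{3}+m$ and $0<m\leq N_s$.
\item $\cH=\Hilb^d_{\Af^3/\kk}$, and $[I]\in\cH$ is the point given by an ideal $I\subseteq S$ of colength $d$.
\item $\omega_Y$ is the canonical bundle of a smooth variety $Y$.
\end{itemize}

\subsection{Hilbert schemes}
The universal quotient of $S\otimes\cO_\cH$ is a vector bundle $\cA$ of rank $d$ on $\cH$. We put $\cL:=\det\cA$. The tangent space at $[I]$ is $T_{[I]}\cH=\Hom_S(I,S/I)$.

Let $\cU\subseteq\cH$ be the open set of reduced subschemes. Its closure $\Hsm$, with the reduced structure, is the \emph{smoothable component}. Let $\cH^\circ$ be the set of points of $\Hsm$ at which $\cH$ is smooth. It is a smooth irreducible open subscheme of $\cH$ of dimension $3d$, and it contains $\cU$.

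\begin{fact}[{\cite[Section 4]{CEVV09}}]\label{fact:monomial}
Every monomial ideal of colength $d$ lies in $\Hsm$.
\end{fact}

Every ideal degenerates to a monomial one, so every component of $\cH$ meets $\Hsm$. In particular, if $\cH$ is normal, then $\cH=\Hsm$.

\subsection{Groups acting on $\cH$}
Scalings and translations of $\Af^3$ act on $\cH$ and preserve $\Hsm$, $\cH^\circ$ and $\cU$. A function or a differential form has \emph{weight} $j$ if its pullback under scaling by $\lambda\in\Gm$ is $\lambda^j$ times itself. The barycenter morphism
\[ \beta=(\beta_1,\beta_2,\beta_3)\colon\cH\to\Af^3,\qquad \beta_i=\tfrac1d\tr(\alpha_i\colon\cA\to\cA), \]
commutes with both actions. Translation therefore gives a $\Gm$-equivariant isomorphism $\cH\simeq\Af^3\times\beta^{-1}(0)$; see \cite[Section 2.6]{Sza21}.

A very compressed ideal of colength $d$ has the form $I=V+\mm^{s+1}$, where $V\subseteq S_s$ is a subspace of codimension $m$. It is fixed by $\Gm$. The algebra $S/I$ has a basis $B$ consisting of all monomials of degree less than $s$ and of $m$ monomials of degree $s$. Thus
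\[ \sum_{b\in B}\deg b=D(d). \]
The wedge product of the elements of $B$, in a fixed order, is a section $e_B$ of $\cL$. Let $\cH_B\ni[I]$ be the open set where $e_B$ does not vanish.

\begin{lemma}\label{lem:chart}
There is a $\Gm$-equivariant isomorphism $\Hsm\cap\cH_B\simeq\Af^3\times Y$, where $Y=\Hsm\cap\cH_B\cap\beta^{-1}(0)$ is an affine variety whose coordinate ring is non-negatively graded by weight.
\end{lemma}
\begin{proof}
Over $\cH_B$ every monomial $u\notin B$ has a unique expansion $u=\sum_{b\in B}c_{u,b}\,b$ in $\cA$. The scheme $\cH_B$ is affine, and the functions $c_{u,b}$ generate its coordinate ring \cite[Chapter 18]{MS05}. The function $c_{u,b}$ has weight $\deg u-\deg b$, which is non-negative because $\deg u\geq s\geq\deg b$.

A translation changes a monomial by terms of lower degree, so it preserves the span of $B$ in $S$. Hence $\cH_B$ is stable under translations, which gives the product decomposition. The factor $Y$ is integral, because $\Hsm\cap\cH_B$ is, and it is a closed $\Gm$-stable subscheme of $\cH_B$.
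\end{proof}

\subsection{The Koszul complex}\label{sub:koszul}
For an $S$-module $A$ of finite dimension over $\kk$ we define
\[ C^i(A)=\End_\kk(A)\otimes\Lambda^i\kk^3,\qquad \partial(\psi\otimes w)=\sum_{j=1}^3[\alpha_j,\psi]\otimes(e_j\wedge w), \]
where $0\leq i\leq 3$ and $e_1,e_2,e_3$ is the standard basis of $\kk^3$. This is the result of applying $\Hom_S(-,A)$ to the Koszul resolution $S\otimes_\kk A\otimes\Lambda^\bullet(\kk^3)^\vee$ of $A$, so
\[ H^i(C^\bullet(A))=\Ext^i_S(A,A). \]
For $A=S/I$ we get $H^0=A$ and $H^1=\Hom_S(I,A)=T_{[I]}\cH$.

The formula $(\psi\otimes w,\psi'\otimes w')\mapsto\tr(\psi\psi')\,w\wedge w'$ is a perfect pairing between $C^i(A)$ and $C^{3-i}(A)$. Since $\tr([\alpha_j,\psi]\psi')=-\tr(\psi[\alpha_j,\psi'])$, the transpose of $\partial^i$ is $\pm\partial^{2-i}$. Hence $H^{3-i}$ is dual to $H^i$.

The same formulas define a self-dual complex of vector bundles
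\[ \cC^\bullet=\mathcal{E}nd(\cA)\otimes\Lambda^\bullet\kk^3 \]
on $\cH$. Because $\cA$ is locally free, the Koszul resolution is available over every affine open subset of $\cH$. So the zeroth cohomology sheaf of $\cC^\bullet$ is $\cA$. The first one is the sheaf of $S\otimes\cO_\cH$-linear maps from the universal ideal to $\cA$, which is the tangent sheaf of $\cH$.

\subsection{Graded singularities}
Let $Y$ be a normal variety and let $\sigma$ be a rational top form whose divisor on $Y$ is zero. For a prime divisor $E$ over $Y$, the integer $\ord_E\sigma$ is the discrepancy of $E$. Suppose that a point $y$ lies in the center of $E$. If $Y$ is log canonical at $y$, then $\ord_E\sigma\geq-1$ by definition. If $Y$ has a rational singularity at $y$, then $\ord_E\sigma\geq0$. Indeed, by Kempf's criterion \cite[Lemma 5.12]{KM98}, near a rational singularity every top form that is regular on the smooth locus stays regular on any resolution.

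\begin{lemma}\label{lem:cone}
Let $Y=\Spec R$ be a normal variety, where $R$ is non-negatively graded and $R\neq R_0$. Let $y\in Y$ be a $\Gm$-fixed point, and let $\sigma$ be a rational top form of weight $a$ whose divisor is zero. If $Y$ has a rational singularity at $y$, then $a>0$. If $Y$ is log canonical at $y$, then $a\geq 0$.
\end{lemma}
\begin{proof}
Inverting all nonzero homogeneous elements of $R$ gives a ring $K_0[t^{\pm1}]$, where $K_0$ is the field of fractions of weight zero and $t$ has some weight $e>0$. Choose a smooth variety $P$ with function field $K_0$. Then $P\times\Af^1$, with coordinate $t$ on the second factor, is birational to $Y$. Let $E=P\times\{0\}$.

A nonzero element of $R_j$ lies in $K_0^*\,t^{j/e}$. Hence $\ord_E$ is non-negative on $R$ and is positive exactly on $R_{>0}$. So $E$ is a divisor over $Y$ with center $V(R_{>0})$, and this center contains $y$.

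Let $\sigma_P$ be a nonzero rational top form on $P$. The form $\sigma_P\wedge dt/t$ has weight zero, so
\[ \sigma=\varphi\, t^{a/e}\,\sigma_P\wedge\frac{dt}{t}\qquad\text{for some }\varphi\in K_0^*. \]
Thus $\ord_E\sigma=a/e-1$, and both assertions follow.
\end{proof}

\section{The main example}\label{sec:main}

\subsection{The canonical bundle}
Let $\widetilde\cU\subseteq(\Af^3)^d$ be the set of tuples $(p_1,\dots,p_d)$ of distinct points. The map $q\colon\widetilde\cU\to\cU$ is an \'etale Galois cover for the symmetric group. Evaluation at $p_1,\dots,p_d$ identifies $q^*\cA$ with $\cO^{\oplus d}$ and gives a generator $\epsilon$ of $q^*\cL$. Put
\[ \Omega=\bigwedge_{i=1}^d d\alpha_1(p_i)\wedge d\alpha_2(p_i)\wedge d\alpha_3(p_i). \]
A permutation multiplies both $\epsilon$ and $\Omega$ by its sign. So $\Omega\otimes\epsilon$ descends to a nowhere vanishing section $\eta$ of $\omega_\cU\otimes\cL$ on $\cU$.

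\begin{proposition}\label{prop:canonical}
The section $\eta$ extends to a nowhere vanishing section of $\omega_{\cH^\circ}\otimes\cL$ on $\cH^\circ$. In particular $\omega_{\cH^\circ}\simeq\cL^{-1}$.
\end{proposition}
\begin{proof}
At every closed point of $\cH^\circ$ the tangent space has dimension $3d$. By Subsection \ref{sub:koszul}, the cohomology groups of the fibre of $\cC^\bullet$ at this point have dimensions $d,3d,3d,d$. So the differentials of $\cC^\bullet$ have constant rank on the reduced scheme $\cH^\circ$, and their kernels, images and cohomology sheaves are vector bundles. By self-duality the four cohomology bundles are
\[ \cA,\qquad T_{\cH^\circ},\qquad T_{\cH^\circ}^\vee,\qquad\cA^\vee. \]
The alternating product of their determinants is $(\omega_{\cH^\circ}\otimes\cL)^{\otimes2}$. It is isomorphic to the alternating product of the determinants of the bundles $\cC^i$, which is trivial because $\det\mathcal{E}nd(\cA)$ is trivial. Let $\tau$ be a nowhere vanishing section of $(\omega_{\cH^\circ}\otimes\cL)^{\otimes2}$.

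The ratio $\eta^2/\tau$ is a unit on $\cU$, and it pulls back to a unit on $\widetilde\cU$. The complement of $\widetilde\cU$ in $\Af^{3d}$ has codimension three, so this unit is a nonzero constant. Hence twice the divisor of the rational section $\eta$ on the smooth variety $\cH^\circ$ is the zero divisor. Thus $\eta$ has neither zeros nor poles.
\end{proof}

\subsection{The weight of the volume form}
We state the main step for the smoothable component, as this gives slightly more than Theorem \ref{thm:intro_weight}.

\begin{theorem}\label{thm:weight}
Let $I$ be a very compressed ideal with $[I]\in\Hsm$. Assume that no divisor of $\Hsm$ passing through $[I]$ lies in the singular locus of $\cH$. If $\Hsm$ has a rational singularity at $[I]$, then $a(d)>0$. If $\Hsm$ is log canonical at $[I]$, then $a(d)\geq0$.
\end{theorem}
\begin{proof}
Take $B$ and $Y=\Spec R$ as in Lemma \ref{lem:chart}, so that $[I]\in Y$. We have $\cH^\circ\cap\cH_B\simeq\Af^3\times Y^\circ$ for a smooth $\Gm$-stable open subset $Y^\circ\subseteq Y$.

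By Proposition \ref{prop:canonical}, the quotient $\eta/e_B$ is a nowhere vanishing top form on $\Af^3\times Y^\circ$. On $\widetilde\cU$ we have $q^*e_B=\Delta_B\,\epsilon$, where $\Delta_B=\det\big(b(p_i)\big)_{b\in B,\,1\leq i\leq d}$. Therefore
\[ q^*(\eta/e_B)=\Omega/\Delta_B. \]
The form $\Omega$ has weight $3d$ and the polynomial $\Delta_B$ has weight $D(d)$. Both are invariant under translations; for $\Delta_B$ this holds because translations act unipotently on the span of $B$. It follows that
\[ \eta/e_B=d\beta_1\wedge d\beta_2\wedge d\beta_3\wedge\sigma, \]
where $\sigma$ is a nowhere vanishing top form on $Y^\circ$ of weight $3d-D(d)-3=a(d)$.

Suppose that $\Hsm$ has a rational, respectively log canonical, singularity at $[I]$. Then so does $Y$, and in particular $Y$ is normal at $[I]$. Let $Z\subseteq Y$ be the union of the non-normal locus and of the codimension one components of $Y\setminus Y^\circ$. This set is closed and $\Gm$-stable, and by our assumptions it does not contain $[I]$. So some homogeneous $f\in R$ vanishes on $Z$ but not at $[I]$. Functions of positive weight vanish at fixed points, hence $f\in R_0$.

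The ring $R_f$ is a non-negatively graded normal domain. The complement of $Y^\circ$ in $\Spec R_f$ has codimension at least two, so the divisor of $\sigma$ on $\Spec R_f$ is zero. The grading is not trivial, since $\Spec R_f$ meets $\cU$ and no set of $d\geq2$ distinct points is fixed by $\Gm$. We conclude by Lemma \ref{lem:cone}.
\end{proof}

We now compute the canonical weight. There are $20$ monomials of degree at most three, and $D(20)=3\cdot1+6\cdot2+10\cdot3=45$. So $a(20)=12$. Adding a monomial of degree $j$ changes $a(d)$ by $3-j$. Hence
\begin{equation}\label{eq:weights}
a(d)=32-d\quad\text{for }20\leq d\leq35,\qquad a(d)<-3\quad\text{for }d>35.
\end{equation}

\begin{remark}
For $d=4$ and $I=\mm^2$ the variety $Y$ is the cone over $\Gr(2,6)$ in its Pl\"ucker embedding, by a result of Katz; see \cite{Hu25}. Our formula gives $a(4)=6$, in agreement with $\omega_{\Gr(2,6)}\simeq\cO(-6)$.
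\end{remark}

\begin{corollary}\label{cor:points}
Theorem \ref{thm:intro_weight} holds. In particular, let $I$ be a very compressed monomial ideal of colength $d$. If $d\geq32$, then $[I]$ is not a rational singularity of $\cH$. If $d\geq33$, then $\cH$ is not log canonical at $[I]$.
\end{corollary}
\begin{proof}
If $\cH$ is normal at $[I]\in\Hsm$, then near $[I]$ it coincides with $\Hsm$ and is smooth in codimension one. So Theorem \ref{thm:weight} gives Theorem \ref{thm:intro_weight}. The rest follows from Fact \ref{fact:monomial} and \eqref{eq:weights}.
\end{proof}

The ideal from Example \ref{ex:first} has colength $35-3=32$, so the example is proved. For $d\leq95$ every very compressed ideal is smoothable \cite{DJNT17}, so in that range the word ``monomial'' may be dropped from the corollary.

\subsection{Singularities in codimension one}
Next we bound tangent spaces from below. Duality between graded pieces of $\Ext$ groups was used by Ramkumar and Sammartano \cite{RS25} at homogeneous ideals. We need a statement for arbitrary local algebras, so we work with a filtration.

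\begin{proposition}\label{prop:tangent}
Let $I$ be an $\mm$-primary ideal of colength $d$ and let $A=S/I$. Put $h_i=\dim\mm^iA/\mm^{i+1}A$ for $i\geq0$, and $h_i=0$ for $i<0$. Then
\[ \dim T_{[I]}\cH\geq d+\sum_{i\in\mathbb{Z}}(h_i-h_{i-1})^2. \]
\end{proposition}
\begin{proof}
Let $F^k\subseteq\End_\kk(A)$ consist of the maps sending $\mm^iA$ into $\mm^{i+k}A$ for all $i$, where $\mm^iA=A$ for $i\leq0$. This is a finite filtration. The quotient $E_k:=F^k/F^{k+1}$ is the space of linear endomorphisms of degree $k$ of the associated graded algebra $\gr A$. Its dimension is $\sum_ih_ih_{i+k}$. We have $[\alpha_j,F^k]\subseteq F^{k+1}$, and the induced map
\begin{equation}\label{eq:injective}
E_k\to E_{k+1}^{\oplus3},\qquad\psi\mapsto([\alpha_1,\psi],[\alpha_2,\psi],[\alpha_3,\psi]),
\end{equation}
is injective for $k<0$. Indeed, an $S$-linear endomorphism of $\gr A$ of negative degree kills the generator $1$.

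Consider the subcomplex $G^\bullet\subseteq C^\bullet(A)$ given by $G^i=F^{i-1}\otimes\Lambda^i\kk^3$. It has the following properties.
\begin{enumerate}
\item $H^0(G^\bullet)=A$, because multiplications by elements of $A$ lie in $F^0$.
\item The map $H^1(G^\bullet)\to H^1(C^\bullet(A))=T_{[I]}\cH$ is injective. For this we must check that $\partial\psi\in G^1$ implies $\psi\in F^{-1}$. Otherwise $\psi\in F^k\setminus F^{k+1}$ for some $k\leq-2$. As $[\alpha_j,\psi]\in F^0\subseteq F^{k+2}$, the class of $\psi$ would lie in the kernel of \eqref{eq:injective}.
\item $H^3(G^\bullet)=0$. For $k\geq2$ consider the map $E_{k-1}^{\oplus3}\to E_k$ sending $(\psi_j)$ to $\sum_j[\alpha_j,\psi_j]$. Under the trace pairing it is, up to sign, the transpose of the injective map $E_{-k}\to E_{1-k}^{\oplus3}$, so it is onto. The filtration is finite, hence $F^2=\sum_j[\alpha_j,F^1]$.
\end{enumerate}
The Euler characteristic of $G^\bullet$ is
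\begin{align*}
\chi(G^\bullet)&=\dim F^{-1}-3\dim F^0+3\dim F^1-\dim F^2\\
&=\dim E_{-1}-2\dim E_0+\dim E_1=-\sum_i(h_i-h_{i-1})^2.
\end{align*}
Therefore $\dim T_{[I]}\cH\geq\dim H^1(G^\bullet)=d+\dim H^2(G^\bullet)-\chi(G^\bullet)\geq d-\chi(G^\bullet)$.
\end{proof}

\begin{proposition}\label{prop:divisor}
For $d\geq76$, the locus of points of $\cH$ whose tangent space has dimension at least $3d+124$ has dimension at least $3d-1$. In particular $\cH$ is not normal.
\end{proposition}
\begin{proof}
Assume first that $d=76$. We have $N_6=28$ and $N_7=36$. For a subspace $W\subseteq S_7$ of codimension $4$ put
\[ J_W=W+\mm^8,\qquad K_W=\{f\in S_6:\alpha_1f,\alpha_2f,\alpha_3f\in W\}. \]
The ideal $J_W$ has colength $84+4=88$, and $\dim K_W\geq28-3\cdot4=16$. The space $Q_W=K_W\oplus S_7/W$ lies in the socle of $S/J_W$ and has dimension at least $20$.

Choose a $12$-dimensional subspace of $Q_W$ that meets $S_7/W$ trivially. Its preimage in $S$ is an ideal $I$ of colength $76$ with $\mm^8\subseteq I\subseteq\mm^6$ and $I\cap\mm^7=J_W$. So the Hilbert function of $S/I$ is
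\[ (1,3,6,10,15,21,16,4). \]
Its nonzero first differences are $1,2,3,4,5,6,-5,-12,-4$, and their squares sum to $276$. By Proposition \ref{prop:tangent},
\[ \dim T_{[I]}\cH\geq76+276=3\cdot76+124. \]

Over the dense open subset of $\Gr(32,36)$ where $\dim K_W$ is minimal, the spaces $Q_W$ form a vector bundle. The ideal $I$ determines both $W$ and the chosen subspace of $Q_W$. Hence these ideals and their translates form a family of dimension at least
\[ 4\cdot32+12\cdot8+3=227=3\cdot76-1. \]

For $d>76$ we add $d-76$ distinct reduced points away from the support. This increases the dimension of the family and of each tangent space by $3(d-76)$.

Finally, if $\cH$ were normal, then it would equal $\Hsm$ and have dimension $3d$. Our family would lie in its singular locus, which would have dimension at most $3d-2$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem \ref{thm:intro_main} holds.
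\end{corollary}
\begin{proof}
For $X=\Af^3$ we combine Corollary \ref{cor:points} with Proposition \ref{prop:divisor}. In each case the property fails at a subscheme supported at the origin. For (1) and (2) this is clear. For (3) note that the non-normal locus is closed and $\Gm$-stable, so together with any point $[I]$ it contains $\lim_{\lambda\to0}\lambda\cdot[I]$, which is given by a homogeneous ideal.

For general $X$ choose a point $x$ and an isomorphism $\widehat\cO_{X,x}\simeq\kk[\![\alpha_1,\alpha_2,\alpha_3]\!]$. It identifies finite subschemes supported at $x$ with those supported at the origin, together with their infinitesimal deformations. So the two Hilbert schemes have isomorphic complete local rings at corresponding points. By Artin approximation they have a common \'etale neighbourhood, and all three properties are \'etale local.
\end{proof}

\subsection{Explicit deformations of very compressed algebras}
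The locus $\VC^d$ is the image of the injective morphism $\Af^3\times\Gr(N_s-m,S_s)\to\cH$ that translates the ideal $V+\mm^{s+1}$. It is closed and irreducible, of dimension $m(N_s-m)+3$.

\begin{theorem}\label{thm:notcomponent}
If $2m+2\leq N_{s-1}$, then $\VC^d$ is not an irreducible component of $\cH$.
\end{theorem}
\begin{proof}
Let $p=(0,0,1)$. Take $I=V+\mm^{s+1}$ such that $v(p)\neq0$ for some $v\in V$; this holds for a general $V$. We will show that $[I]$ is a limit of points outside $\VC^d$. The same is then true for its translates, so a general point of $\VC^d$ lies in the closure of $\cH\setminus\VC^d$. This cannot happen for a component.

For $g\in S_{s-1}$ the conditions
\[ \alpha_1g\in V,\qquad\alpha_2g\in V,\qquad g(p)=0 \]
amount to at most $2m+1$ linear equations, so they have a solution $g\neq0$. Put $J=I+(g)$ and $M=J/I$. The module $M$ is generated by the class $\bar g\neq0$. It is killed by $\alpha_1$, $\alpha_2$ and $\mm^2$.

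Let $\rho\colon S\to\kk[\alpha_3]$ be the reduction modulo $(\alpha_1,\alpha_2)$. We have $\rho(g)=g(p)\alpha_3^{s-1}=0$ and $I\subseteq\mm^s$, so $\rho(J)\subseteq(\alpha_3^s)$. Since $\alpha_1$ and $\alpha_2$ kill $M$, the formula
\[ \psi(f)=\frac{\rho(f)}{\alpha_3^s}\cdot\bar g \]
defines an $S$-linear map $\psi\colon J\to M$. It satisfies $\psi(g)=0$ and $\psi(v)=v(p)\bar g$.

Let $\theta\colon J\to M$ be the projection. The map $\theta+t\psi\colon J[t]\to M[t]$ sends $g$ to $\bar g$, so it is onto. Its kernel is an ideal of $S[t]$, and the quotient by this ideal is an extension of $(S/J)[t]$ by $M[t]$. The quotient is therefore free of rank $d$ over $\kk[t]$. We obtain a morphism $\Af^1\to\cH$ sending $t$ to $[I_t]$, where $I_t=\ker(\theta+t\psi)$ and $I_0=I$.

Each $I_t$ contains $\mm^2J$, so it is supported at the origin. If $[I_t]$ belonged to $\VC^d$, we would have $I_t\subseteq\mm^s$. But $I_t$ contains $v-t\,v(p)\,g$, which is not in $\mm^s$ for $t\neq0$.
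\end{proof}

\begin{corollary}\label{cor:neither}
If $2m+2\leq N_{s-1}$ and $m(N_s-m)+3\geq3d$, then $\VC^d$ is neither a component of $\cH$ nor contained in $\Hsm$. This applies to $d=96$ and to a set of integers $d$ of density $1/2$.
\end{corollary}
\begin{proof}
The locus $\VC^d$ does not meet $\cU$. If it lay in $\Hsm$, its dimension would be less than $3d$. Together with Theorem \ref{thm:notcomponent} this proves the first claim.

For $d=96$ we have $s=7$ and $m=12$. The two inequalities read $26\leq28$ and $291\geq288$.

In general both inequalities hold when $2(s+3)\leq m\leq N_{s-1}/2-1$, because then
\[ m(N_s-m)\geq\tfrac12mN_s\geq(s+3)N_s=3\binom{s+3}{3}\geq3d. \]
Each $s$ corresponds to a block of $N_s$ consecutive values of $d$, and this range covers $N_s/2-O(s)$ of them. The length of the block is $o(d)$, so these values of $d$ have density $1/2$.
\end{proof}

\begin{thebibliography}{GGGL25}

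\bibitem[BF08]{BF08} Kai Behrend and Barbara Fantechi. Symmetric obstruction theories and Hilbert schemes of points on threefolds. Algebra Number Theory 2 (2008), no. 3, 313--345.

\bibitem[CEVV09]{CEVV09} Dustin A. Cartwright, Daniel Erman, Mauricio Velasco and Bianca Viray. Hilbert schemes of 8 points. Algebra Number Theory 3 (2009), no. 7, 763--795.

\bibitem[DJNT17]{DJNT17} Theodosios Douvropoulos, Joachim Jelisiejew, Bernt Ivar Utst{\o}l N{\o}dland and Zach Teitler. The Hilbert scheme of 11 points in $\Af^3$ is irreducible. Combinatorial algebraic geometry, 321--352, Fields Inst. Commun. 80, 2017.

\bibitem[Fle81]{Fle81} Hubert Flenner. Rationale quasihomogene Singularit\"aten. Arch. Math. 36 (1981), 35--44.

\bibitem[Fog68]{Fog68} John Fogarty. Algebraic families on an algebraic surface. Amer. J. Math. 90 (1968), 511--521.

\bibitem[GGGL25]{GGGL25} Franco Giovenzana, Luca Giovenzana, Michele Graffeo and Paolo Lella. New components of Hilbert schemes of points and 2-step ideals. arXiv:2507.02789.

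\bibitem[GM26]{GM26} Maciej Ga{\l}\k{a}zka and Mateusz Micha{\l}ek. Non-Gorenstein singularities of the smoothable component of the Hilbert scheme. arXiv:2612.28277.

\bibitem[Hu25]{Hu25} Xiaowen Hu. On singular Hilbert schemes of points: Local structures and tautological sheaves. \'Epijournal G\'eom. Alg\'ebrique 9 (2025), Article 15.

\bibitem[Iar72]{Iar72} Anthony Iarrobino. Reducibility of the families of 0-dimensional schemes on a variety. Invent. Math. 15 (1972), 72--77.

\bibitem[Iar84]{Iar84} Anthony Iarrobino. Compressed algebras: Artin algebras having given socle degrees and maximal length. Trans. Amer. Math. Soc. 285 (1984), 337--378.

\bibitem[Jel20]{Jel20} Joachim Jelisiejew. Pathologies on the Hilbert scheme of points. Invent. Math. 220 (2020), no. 2, 581--610.

\bibitem[Jel24a]{Jel24a} Joachim Jelisiejew. Open problems in deformations of Artinian algebras, Hilbert schemes and around. Deformation of Artinian algebras and Jordan type, Contemp. Math. 805, 2024. Updated version (2026): arXiv:2307.08777.

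\bibitem[Jel24b]{Jel24b} Joachim Jelisiejew. Generically nonreduced components of Hilbert schemes on fourfolds. Rend. Semin. Mat. Univ. Politec. Torino 82 (2024), no. 1, 171--184.

\bibitem[KM98]{KM98} J\'anos Koll\'ar and Shigefumi Mori. Birational geometry of algebraic varieties. Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[MS05]{MS05} Ezra Miller and Bernd Sturmfels. Combinatorial commutative algebra. Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[NO16]{NO16} Nikita Nekrasov and Andrei Okounkov. Membranes and sheaves. Algebr. Geom. 3 (2016), no. 3, 320--369.

\bibitem[RS25]{RS25} Ritvik Ramkumar and Alessio Sammartano. On the parity conjecture for Hilbert schemes of points on threefolds. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 1665--1676.

\bibitem[Sca15]{Sca15} Luca Scala. Singularities of the isospectral Hilbert scheme. arXiv:1510.03071.

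\bibitem[Sza21]{Sza21} Micha{\l} Szachniewicz. Non-reducedness of the Hilbert schemes of few points. arXiv:2109.11805.

\bibitem[Wat83]{Wat83} Kei-ichi Watanabe. Rational singularities with $k^*$-action. Commutative algebra (Trento, 1981), 339--351, Lecture Notes in Pure and Appl. Math. 84, Dekker, 1983.

\end{thebibliography}
\end{document}
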